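\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Rm}{Rm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bry}{\mathfrak{B}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\pl}{\partial}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\gcan}{g_{\mathrm{can}}}
\newcommand{\Kt}{K^{\top}}
\newcommand{\Kp}{K^{\bot}}
\newcommand{\js}{\langle\sigma\rangle}

\begin{document}

\title{A single barrier for degenerate neckpinches in Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Angenent, Isenberg, and Knopf proved that for every integer $k\geq3$, spheres of dimension at least three carry Ricci flows that form degenerate neckpinches, with curvature growing like $(T-t)^{-2+2/k}$. We give a short proof of their theorem. At each point we record the scale of the Bryant soliton that has the same radius and slope as the solution. This scale obeys a maximum principle, and one explicit barrier controls it in the tip, intermediate, and outer regions at once. The initial metrics are induced on explicit algebraic hypersurfaces.
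\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Gu and Zhu \cite{GZ08} showed that Ricci flow on a sphere can form a Type-II singularity, but their argument gives no rate for the curvature. The simulations of Garfinkle and Isenberg \cite{GI08} indicated that the singularity is modeled at a pole on the Bryant soliton. Angenent, Isenberg, and Knopf then found formal solutions of this kind, indexed by an integer $k\geq3$ \cite{AIK11}, and proved that each is realized by a true solution \cite{AIK15}. The purpose of this paper is to give a simpler proof of that last result.

We use the terminology of \cite{AIK15}. A solution has a \emph{neckpinch} at time $T$ if some sequence of parabolic dilations, normalized by the curvature at their base points, converges to the shrinking cylinder $\R\times\cS^n$. The neckpinch is \emph{degenerate} if another such sequence has a limit that is not a cylinder. A \emph{neck} of a rotationally symmetric metric is an orbit whose radius is a positive local minimum.

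\begin{main}[Angenent--Isenberg--Knopf]
Let $n\geq2$ and $k\geq3$ be integers, and let $b_k<0$. There are $\mathrm{SO}(n+1)$-invariant Ricci flows $(\cS^{n+1},g(t))$ that form a degenerate neckpinch at a time $T<\infty$ and have the following properties.
\begin{enumerate}
\item[(i)] For $t$ near $T$, the maximum of $|\Rm|$ is attained at the north pole, and
\[
\lim_{t\nearrow T}\,(T-t)^{2-2/k}\max_{\cS^{n+1}}|\Rm(\cdot,t)|=\frac{\kappa_n}{k^2(2|b_k|)^{2/k}},
\]
where $\kappa_n>0$ depends only on $n$. In particular, the singularity is Type-II, and different triples $(n,k,b_k)$ give different asymptotics.
\item[(ii)] The metrics $(T-t)^{-2+2/k}g(t)$, based at that pole, converge smoothly on compact sets to a Bryant soliton.
\item[(iii)] The metrics $(T-t)^{-1}g(t)$, based at the smallest neck, converge smoothly on compact sets to the cylinder of radius $\sqrt{2(n-1)}$.
\item[(iv)] In the parabolic, intermediate, tip, and outer regions, the solution has the asymptotics and obeys the estimates listed as \textup{(A1)--(A3)} in Section~\ref{Precise}.
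\end{enumerate}
The solution is reflection symmetric if $k$ is even. If $k$ is odd, its curvature stays bounded near the south pole.
\end{main}

The proof in \cite{AIK15} builds separate barriers for the tip, intermediate, and outer regions. Each contains a correction term defined by an \textsc{ode}. The barriers have to be ordered and patched, and the initial data glued together so as to lie between them. We avoid these steps by changing the unknown. Let $\psi$ be the radius of the orbits and $s$ the arclength. Where $0<\psi_s^2<1$, exactly one rescaling of the Bryant soliton has slope $|\psi_s|$ at radius $\psi$; call its scale $\ell$. Since constant values of $\ell$ are solutions, the equation for $\log\ell$ has no zeroth-order term. Up to a small error, it transports $\log\ell$ along the level sets of $\zeta=\psi^2-2(n-1)(T-t)$, and the single function $\psi|\zeta|^{-1/k}$ absorbs the error everywhere outside the parabolic region, including at the pole.

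This barrier has two further advantages. It tolerates any bounded initial error in $\log\ell$, so we may start from a hypersurface $|X|^2=W(x)$ with $W$ a polynomial, and no gluing is needed. It also shows that the initial error is forgotten, which yields the exact constant in (i).

Several ingredients come from earlier work. The profiles are those of \cite{AIK11}. Near the neck we use Hermite expansions and Wa\.zewski's principle \cite{Waz47}, following Angenent and Vel\'azquez \cite{AV97} and \cite{AIK15}; for a recent use of this scheme, see \cite{Chen26}. We let the tolerance decay in time, as Stolarski does in \cite{Sto22}, and we treat the $k$th mode as one more unstable mode, so that there is no neutral boundary. Pseudolocality is also used in \cite{Sto22} to control the part of the manifold far from the singularity. Barriers for $\psi_s^2$ made from steady solitons and correction terms appear in \cite{ACK12,AIK15,Wu14,Car18,Bre20}. The pinching quantity in Lemma~\ref{Curvature} is due to Angenent and Knopf \cite{AK04}. No lemma of \cite{AIK15} is used below. Apart from the description of the Bryant soliton in Section~\ref{Caps}, we rely only on general facts: linear parabolic estimates \cite{LSU68}, the extension, derivative, and compactness theorems for Ricci flow \cite{Shi89,Ham95}, continuous dependence on initial data, and pseudolocality.

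Section~\ref{Coordinates} sets up coordinates, and Section~\ref{Formal} states the asymptotics to be proved. Section~\ref{Outline} outlines the argument, which is carried out in Sections~\ref{Barrier}--\ref{Asymptotics}.

\section{Coordinates for the neck and the caps}\label{Coordinates}

Throughout, we write
\[
m=n-1,\qquad b=b_k,\qquad \mu=\frac k2-1\geq\frac12,\qquad \gamma=\frac12-\frac1k,\qquad \js=1+|\sigma|.
\]
We label the orbits by a time-independent coordinate $x$ that increases northward, and we let $s$ be the signed distance from the orbit $x=0$. Then $g=\rd s^2+\psi^2\gcan$. With $z=\psi_s^2$, the sectional curvatures are
\[
\Kt=\frac{1-z}{\psi^2},\qquad \Kp=-\frac{\psi_{ss}}{\psi},
\]
and $|\Rm|^2$ is a positive linear combination of their squares. At fixed $x$, Ricci flow reads
\begin{equation}\label{RF}
\psi_t=-(\Kp+m\Kt)\psi,\qquad [\pl_t,\pl_s]=n\Kp\pl_s.
\end{equation}

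\subsection{Coordinates for the neck}
Fix $T$, and set
\[
\tau=-\log(T-t),\qquad \sigma=e^{\tau/2}s,\qquad u=\frac{\psi}{\sqrt{2m(T-t)}},\qquad \cA=\pl_\sigma^2-\frac\sigma2\pl_\sigma+1.
\]
At fixed $\sigma$, equation \eqref{RF} says that $v=u-1$ satisfies
\begin{equation}\label{v-eq}
(\pl_\tau-\cA)v=\frac{2mv_\sigma^2-v^2}{2u}-nIv_\sigma,
\end{equation}
where
\[
I=\int_0^\sigma\frac{u_{\sigma\sigma}}{u}=\frac{u_\sigma}{u}\Big|_0^\sigma+\int_0^\sigma\frac{u_\sigma^2}{u^2}.
\]
We work mostly with
\[
\zeta=\psi^2-2m(T-t)\qquad\text{and}\qquad V=\frac{e^{k\tau/2}}{4m}\,\zeta=\frac{e^{\mu\tau}}{2}(u^2-1).
\]
Thus $uu_\sigma=e^{-\mu\tau}V_\sigma$ and $z=2mu_\sigma^2$, and \eqref{v-eq} becomes
\begin{equation}\label{V-eq}
V_\tau=(\cA+\mu)V+N,\qquad N=\Big((n-2)\frac{u_\sigma}{u}-nI\Big)V_\sigma.
\end{equation}
Let $\|\cdot\|$ be the norm of $L^2(\R;e^{-\sigma^2/4}\rd\sigma)$. The monic Hermite polynomials $h_j$ are an orthogonal basis of this space, and $(\cA+\mu)h_j=\frac{k-j}{2}h_j$. We fix a smooth even cutoff $\chi$ that equals $1$ on $[-1,1]$ and is supported in $(-2,2)$.

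\subsection{Coordinates for the caps}\label{Caps}
Where $z>0$, we may use $\xi=\log\psi$ as a local coordinate. At fixed $\psi$, equation \eqref{RF} gives
\begin{equation}\label{z-eq}
\psi^2z_t=zz_{\xi\xi}-\tfrac12z_\xi^2+(m-2z)z_\xi+2mz(1-z).
\end{equation}
The Bryant soliton is the metric $\bry(r)^{-1}\rd r^2+r^2\gcan$. We use the following facts \cite[Lemma~18]{ACK12}. For each $\ell>0$, the function $z=\bry(\psi/\ell)$ is a stationary solution of \eqref{z-eq}. The function $\bry$ is smooth in $r^2$, and $\bry'<0$ for $r>0$. With a suitable normalization, there is $\bb>0$ such that
\begin{equation}\label{Bryant}
\bry(r)=1-\bb r^2+\tfrac{n}{n+3}\bb^2r^4+O(r^6)\quad(r\to0),\qquad r^2\bry(r)\to1\quad(r\to\infty).
\end{equation}

Wherever $z>0$ and $\Kt>0$, we define the \emph{Bryant scale} $\ell>0$ of a metric by
\[
z=\bry(\psi/\ell).
\]
Since $\bry$ has nonzero derivative with respect to $r^2$, we have $\ell^{-2}=H(z)\Kt$ for a smooth positive function $H$ on $(0,1]$. So $\ell$ extends smoothly to a pole at which $\Kt>0$.

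\section{The formal solution and its asymptotics}\label{Formal}

\subsection{One formula for three regions}
At the neck, the formal solution of \cite{AIK11} is $V=bh_k$. For large $|\sigma|$, this means that $\zeta\approx4mbs^k$. If $z$ is small, then $\ell\approx\psi|\psi_s|=\frac12|\zeta_s|$ by \eqref{Bryant}. Eliminating $s$ suggests comparing $\ell$ with
\[
\ell_0=\frac k2(4m|b|)^{1/k}|\zeta|^{1-1/k}=\ell_*|1-u^2|^{1-1/k},\qquad \ell_*(t)=mk(2|b|)^{1/k}(T-t)^{1-1/k}.
\]
Our main unknown and our barrier are, respectively,
\[
\phi=\log\frac{\ell}{\ell_0}\qquad\text{and}\qquad\rho=\psi|\zeta|^{-1/k}=\frac{\sqrt{2m}\,u}{(4m|V|)^{1/k}}.
\]
The two coordinate systems are linked by the exact identity
\begin{equation}\label{Link}
\Big|\pl_\sigma|V/b|^{1/k}\Big|=\frac{\psi\sqrt z}{\ell_0}=e^{\phi}\,r\sqrt{\bry(r)},\qquad r=\psi/\ell.
\end{equation}
The factor $r\sqrt{\bry(r)}$ is bounded, and it tends to $1$ as $z\to0$.

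\subsection{The precise asymptotics}\label{Precise}
Part (iv) of the theorem consists of the following three statements.

\smallskip\noindent\textbf{(A1)} \emph{The parabolic region.} For all $R$ and $j$, as $\tau\to\infty$,
\[
u=1+be^{-\mu\tau}h_k(\sigma)+O\big(e^{-(\mu+1/4)\tau}\big)\quad\text{in }C^j([-R,R]).
\]

\noindent\textbf{(A2)} \emph{The other regions.} If $k$ is odd, discard a fixed neighborhood of the south pole. Then $\ell/\ell_0\to1$ uniformly as $t\to T$, $|\sigma|\to\infty$, and $\psi\to0$. Put $\hat c=\frac m2k^2(2|b|)^{2/k}$. In the intermediate and outer regions, where also $e^{\gamma\tau}u\to\infty$, one has
\begin{equation}\label{Intermediate}
z=(1+o(1))\,\hat c\,e^{-2\gamma\tau}u^{-2}|1-u^2|^{1+2\gamma}.
\end{equation}
In the tip region, where $e^{\gamma\tau}u$ is bounded, one has
\begin{equation}\label{Tip}
z=\bry\big((1+o(1))\,\hat c^{-1/2}e^{\gamma\tau}u\big).
\end{equation}

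\noindent\textbf{(A3)} \emph{Estimates for $v=u-1$.} There are positive constants $P,\delta,C$, depending only on $n,k,b$, such that for $P\leq|\sigma|\leq\delta e^{\gamma\tau}$,
\[
C^{-1}\leq\big|\pl_\sigma(e^{\mu\tau}|v|)^{1/k}\big|\leq C,\qquad C^{-1}|\sigma|^k\leq e^{\mu\tau}|v|\leq C|\sigma|^k,
\]
and for $|\sigma|\leq\delta e^{\gamma\tau}$,
\[
|v|+|v_\sigma|\leq Ce^{-\mu\tau}\js^k,\qquad |(\pl_\tau-\cA)v|\leq Ce^{-2\mu\tau}\js^{2k}.
\]
The function $\check v=\chi(e^{-\gamma\tau/5}\sigma)v$ satisfies $\|(\pl_\tau-\cA)\check v\|\leq Ce^{-2\mu\tau}$ and $\|e^{\mu\tau}\check v-bh_k\|\to0$.

\begin{remark}
Statements (A1) and (A2) give the profiles of \cite[\S3]{AIK15}, and (A3) contains the estimates of \cite[\S4]{AIK15}. In that paper, the constant $c_k=2^{1+2\gamma}\hat c$ multiplies both $(1-u)^{1+2\gamma}$ at the neck and $u^{-2}(1-u^2)^{1+2\gamma}$ in the intermediate region. For these to match as $u\to1$, the second coefficient must be $\hat c$.
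\end{remark}

\section{Outline of the proof}\label{Outline}

Fix $n,k,b$. We choose the remaining constants in this order: $M\geq3$, depending only on $n$ (Section~\ref{Data}); then $A$ (Lemma~\ref{BarrierLemma}); then a small $d>0$ and a large $P$; and finally a large initial time $\tau_0$, with $t_0=T-e^{-\tau_0}$. Constants $C_0$ do not depend on $d$, $P$, or $\tau_0$. Constants $C$ may depend on $d$ and $P$, but not on $\tau_0$. Neither kind depends on the parameter $p$ introduced next.

\subsection{The family of solutions}
Let $\cH$ be the space of polynomials of degree at most $k$ if $k$ is odd, and of even polynomials of degree at most $k$ if $k$ is even. Let $\cB=\{p\in\cH:\|p\|\leq2\}$. Put
\[
S=\begin{cases}\{x<-d\}&\text{if $k$ is odd,}\\ \emptyset&\text{if $k$ is even,}\end{cases}
\qquad\quad\Omega_t=\{|\sigma|\geq P\}\setminus S.
\]
In Section~\ref{Data} we write down a continuous family of metrics $g_p(t_0)$, $p\in\cB$, reflection symmetric if $k$ is even, whose Ricci flows $g_p(t)$ have three properties.
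\begin{enumerate}
\item[(I1)] At time $t_0$, $V=bh_k+e^{-\tau_0/4}p+O(e^{-\tau_0/3})$ in $C^2([-2\tau_0,2\tau_0])$.
\item[(I2)] At time $t_0$, $\phi$ is defined on $\Omega_{t_0}$, and $|\phi|\leq M-2$ there.
\item[(I3)] Let $k$ be odd. As long as the flow exists and $t<T$, one has $|\Rm|\leq C$ on $S$, and one has $|\phi|\leq M-2$ and $C_0^{-1}d^k\leq\zeta\leq C_0d^k$ on $\pl S$.
\end{enumerate}
Saying that $\phi$ is defined at a point means that $z>0$, $\Kt>0$, and $\zeta\neq0$ there.

\subsection{Defining the tube}
We say that $g_p$ is \emph{in the tube} at a time $t\in[t_0,T)$ at which it exists if
\begin{enumerate}
\item[(T1)] $|V-bh_k|+|V_\sigma-bh_k'|<1$ on $[-P,P]$, and
\item[(T2)] $\phi$ is defined on $\Omega_t$, and $|\phi|<M$ there.
\end{enumerate}
By (I1) and (I2), every $g_p$ starts in the tube. Let $\cJ_p$ be the maximal interval of times $\tau$, beginning at $\tau_0$, during which it stays there.

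Section~\ref{Barrier} shows that (T2) cannot be the first condition to fail, and that no singularity forms before time $T$ while the solution is in the tube. Section~\ref{Neck} selects a value of $p$ for which (T1) never fails. Section~\ref{Asymptotics} applies the barrier once more to show that $\phi\to0$, and deduces the theorem.

\section{Constructing the barrier}\label{Barrier}

\subsection{The equation for the Bryant scale}
Let $\beta(\xi)=\bry(e^\xi)$. We regard
\[
\theta=-\frac{2\beta(1-\beta)}{\beta'},\qquad \Gamma=2\beta-m(1-\theta),\qquad D=3\beta-m+2m\theta
\]
as functions of $z=\beta\in(0,1)$. The stationary form of \eqref{z-eq} says that
\begin{equation}\label{Stationary}
\beta\beta''-\tfrac12(\beta')^2=\Gamma\beta'.
\end{equation}
Set $\Phi=\log\ell$, substitute $z=\beta(\xi-\Phi)$ into \eqref{z-eq}, and divide by $-\beta'$. The result is
\[
\psi^2\Phi_t=z\Phi_{\xi\xi}+(m-2z+2\Gamma)\Phi_\xi-\Gamma\Phi_\xi^2.
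\]
Since $D=m-z+2\Gamma$, this is the same as
\begin{equation}\label{Phi-eq}
L\Phi+\Gamma(z)\Phi_\psi^2=0,\qquad L=\pl_t-z\,\pl_\psi^2-\frac{D(z)}{\psi}\,\pl_\psi.
\end{equation}
We always evaluate $z$ on the given solution, so that $L$ is a linear operator.

\begin{lemma}\label{BryantLemma}
One has $|\Gamma|+|D-m|\leq C_0z$ and $D\geq D_0$ for some constant $D_0>0$. Moreover, $|\Rm|$ on the Bryant soliton has a unique, nondegenerate maximum at the origin.
\end{lemma}

\begin{proof}
In terms of $\theta(z)$, equation \eqref{Stationary} reads
\[
2z^2(1-z)\theta'=\theta Q,\qquad Q=m\theta(\theta-1)+2z\theta+z-3z^2.
\]
We claim that on $(0,1)$,
\begin{equation}\label{theta}
\theta<1,\qquad\theta>\tfrac13(1+2z),\qquad\theta>1-30z,\qquad D>0.
\end{equation}
All four inequalities hold near $z=1$, since $\theta=1-\frac{3}{n+3}(1-z)+O((1-z)^2)$ by \eqref{Bryant}. We take them in turn. At the largest $z<1$ where equality holds, the derivative would have the wrong sign, as follows.
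\begin{itemize}
\item If $\theta=1$, then $Q=3z(1-z)$, so $\theta'>0$.
\item If $\theta=\frac13(1+2z)$, then $m\geq1$ gives $Q\leq(\theta-z)(\theta-1+3z)$. Hence $\theta'\leq(1+2z)(11z-2)/(54z^2)$. This is less than $\frac23$, because $14z^2-7z+2>0$.
\item If $\theta=1-30z$, then $\theta>\frac13$ gives $z<\frac1{45}$ and $Q\leq-28z\theta+z<-8z$. Hence $\theta'<-4/(3z)<-30$.
\item If $D=0$, then $2m\theta=m-3z$, and the second inequality gives $m>13z$. Thus $Q=-\frac12\theta(m-z)+z-3z^2<-z$. Hence
\[
2z^2(1-z)D'=6z^2(1-z)+(m-3z)Q<6z^2-10z^2<0.
\]
\end{itemize}
This proves \eqref{theta}, and with it the bound on $|\Gamma|+|D-m|$. The function $D$ extends continuously to $[0,1]$ with end values $m$ and $m+3$, so $\inf D>0$.

On the soliton, $\Kp=(z/\theta)\Kt$ and $\pl_r\Kt=2(\Kp-\Kt)/r$. Since $\theta>z$, it follows that $0<\Kp<\Kt<\bb$ for $r>0$. Both curvatures equal $\bb$ at the origin, and $\Kt=\bb-\frac n{n+3}\bb^2r^2+O(r^4)$. This gives the last assertion.
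\end{proof}

\subsection{The barrier}
By a \emph{parabolic maximum} we mean a local maximum relative to nearby points at the same or earlier times.

\begin{lemma}\label{BarrierLemma}
There is $A\geq1$, depending only on $n,k,b,M$, with the following property. Let $f\in C^2(\R)$ satisfy $|f'|,|f''|\leq1$. Then, along any rotationally symmetric Ricci flow, neither of the functions
\[
\Theta_\pm=\pm\phi+A\rho-f(\log|\zeta|)
\]
has a parabolic maximum at a point where $|\phi|\leq M$ and $\rho\leq A^{-2}$. This includes the poles.
\end{lemma}

\begin{proof}
At a pole, $\phi$ and $\zeta$ are smooth and have zero gradient, while $\rho$ grows linearly with distance. So no maximum occurs there.

Consider any other point at which $|\phi|\leq M$ and $\rho\leq1$. In this proof, implied constants depend only on $n,k,b,M$. Set $G=|\zeta|^{-1/k}$ and $\omega=G/\psi$, so that $\rho=\psi G$ and $G^2=\rho\omega$. By \eqref{Link}, $\psi\sqrt z\leq C_0|\zeta|^{1-1/k}$. Since $z\leq\sqrt z$, we get
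\[
\frac{z}{|\zeta|}=O(\omega),\qquad\frac{z\psi^2}{\zeta^2}=O(\rho\omega).
\]
Lemma~\ref{BryantLemma} gives $L\zeta=2(m-D-z)=O(z)$. So if $F=F(\zeta)$ satisfies $|\zeta F'|+|\zeta^2F''|\leq\Lambda$ at the point, then
\begin{equation}\label{F}
LF=F'L\zeta-4z\psi^2F''=O(\Lambda\omega),\qquad zF_\psi=O(\Lambda\psi\omega),\qquad zF_\psi^2=O(\Lambda^2\rho\omega).
\end{equation}
Taking $F=G$, for which $\Lambda=O(G)$, we find that
\[
L\rho=-D\omega+\psi LG-2zG_\psi=\big(-D+O(\rho)\big)\omega,\qquad z\rho_\psi^2=O(\rho\omega).
\]
Now $\Theta_\pm=\pm(\Phi-\Phi_\pm)$, where $\Phi_\pm=F_\pm\mp A\rho$ and $F_\pm=\log\ell_0\pm f(\log|\zeta|)$. Estimate \eqref{F} applies to $F_\pm$ with $\Lambda=O(1)$. Since $\Gamma=O(z)$, for all $A\geq1$ we obtain
\[
\pm\big(L\Phi_\pm+\Gamma(\pl_\psi\Phi_\pm)^2\big)\geq\big(AD_0-C_0-C_0A^2\rho\big)\omega.
\]
Fix $A=\max\{1,3C_0/D_0\}$. The right side is then positive when $\rho\leq A^{-2}$. At a parabolic maximum of $\Theta_\pm$, however, $\pl_\psi\Phi_\pm=\Phi_\psi$ and $L\Theta_\pm\geq0$, so the left side is nonpositive by \eqref{Phi-eq}.
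\end{proof}

\subsection{The interface with the neck}
Suppose that $|V-bh_k|+|V_\sigma-bh_k'|\leq1$ at $\sigma=\pm R$, where $R\geq P$. At these points, $V/(b\sigma^k)$ and $V_\sigma/(kb\sigma^{k-1})$ are within $C_0R^{-2}$ of $1$. Hence so is the left side of \eqref{Link}. If $\tau$ is large depending on $R$, then $u$ is close to $1$ and $z$ is close to $0$ there. So \eqref{Link} and the definition of $\rho$ give
\begin{equation}\label{Interface}
|\phi|+\rho\leq C_0/R\qquad\text{at }\sigma=\pm R.
\end{equation}

\begin{lemma}\label{Outside}
There is $\delta>0$, independent of $\tau_0$ and $p$, such that the following hold at all times in $\cJ_p$.
\begin{enumerate}
\item[(a)] On $\Omega_t$, one has $\rho\leq A^{-2}$ and $|\phi|\leq M-1$.
\item[(b)] Outside $S$, one has $|V|\leq C\js^k$ and $|V_\sigma|\leq C\js^{k-1}$.
\item[(c)] The interval $|\sigma|\leq\delta e^{\gamma\tau}$ contains no pole and does not meet $S$. On it,
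\[
|u^2-1|\leq\tfrac12,\qquad |u_\sigma|+|I|\leq Ce^{-\mu\tau}\js^{k-1},\qquad|N|\leq Ce^{-\mu\tau}\js^{2k-2}.
\]
\item[(d)] Outside $S$, one has $0<\Kt\leq C\min\{\psi^{-2},\ell_*^{-2}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (T1), $u$ is close to $1$ on $[-P,P]$, whereas $u$ is large on $\pl S$ by (I3). So $\Omega_t$ has two components, which start at $\sigma=\pm P$ and end at a pole or at $\pl S$. At $\sigma=\pm P$, the function $|\zeta|$ increases with $|\sigma|$. It continues to do so along both components, since $\psi_s\neq0$ on $\Omega_t$. Thus $|V|\geq P^k/C_0$ on $\Omega_t$. Also, $\zeta<0$ on $\Omega_t$, except on the southern component when $k$ is odd, where $0<\zeta\leq C_0d^k$. Therefore
\[
\rho^2\leq2m(T-t)|\zeta|^{-2/k}+\max\{\zeta,0\}^{1-2/k}\leq C_0(P^{-2}+d^{k-2}).
\]
For $d$ small and $P$ large, this gives $\rho\leq A^{-2}$. By (I2), (I3), and \eqref{Interface}, we have $|\phi|\leq M-2$ on the initial and lateral boundaries of $\bigcup_t\Omega_t\times\{t\}$. Lemma~\ref{BarrierLemma} with $f=0$ then gives $\pm\phi\leq M-2+A^{-1}$ throughout. This proves (a).

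By \eqref{Link}, $\pl_\sigma|V|^{1/k}$ is bounded on $\Omega_t$. Integrating from $\pm P$ and using (T1) gives (b). Hence $|u^2-1|\leq C\delta^k\leq\frac12$ at all points outside $S$ with $|\sigma|\leq\delta e^{\gamma\tau}$, provided that $\delta$ is small. This range therefore reaches neither a pole nor $\pl S$. The rest of (c) follows from (b) and the second formula for $I$.

Outside $S$ we have $0<\Kt\leq\psi^{-2}$, by (T2) and because $z$ is small on $[-P,P]$. Where $u\geq\frac12$, we have $\psi^{-2}\leq C\ell_*^{-2}$. Where $u\leq\frac12$, we have $\Kt\leq C\ell^{-2}\leq C\ell_*^{-2}$ by \eqref{Bryant} and (a). This proves (d).
\end{proof}

\subsection{Bounding the curvature}
The barrier controls $\Kt$. A maximum principle now gives control of $\Kp$.

\begin{lemma}\label{Curvature}
There is a constant $C'$, which may depend on $g_p(t_0)$, such that at all times in $\cJ_p$ one has $|\Rm|\leq C'\ell_*^{-2}$ everywhere and $|\Rm|\leq C'\psi^{-2}$ outside $S$.
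\end{lemma}

\begin{proof}
Let $q=\Kt-\Kp$ and $a=\psi^2q=\psi\psi_{ss}+1-\psi_s^2$. Both vanish at the poles. Differentiating \eqref{RF}, as in \cite{AK04}, gives
\[
\cP a=0,\qquad\cP(\psi^2)=4nz-2m,\qquad\text{where}\quad\cP=\pl_t-\pl_s^2-(n-4)\frac{\psi_s}{\psi}\pl_s+\frac{4mz}{\psi^2}.
\]
By the maximum principle, $|a|\leq a_0:=\max|a(\cdot,t_0)|$. With Lemma~\ref{Outside}(d), this gives the second bound.

Suppose that $\pm q$ attains a positive maximum $q_*$ over $\cS^{n+1}\times[t_0,t]$ at a time after $t_0$. At that point, $\pm a-q_*\psi^2$ attains its maximum value $0$, so
\[
0\leq\cP(\pm a-q_*\psi^2)=-q_*(4nz-2m).
\]
Hence $z<\frac12$ there, and $q_*\leq a_0\psi^{-2}\leq2a_0\Kt$. Since $\ell_*$ is decreasing, the first bound follows from Lemma~\ref{Outside}(d) and (I3).
\end{proof}

\section{Analysis of the neck}\label{Neck}

\subsection{Estimating the Hermite modes}
Let $\Pi$ be the orthogonal projection onto the span of $h_0,\dots,h_k$. For $\tau\in\cJ_p$, define
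\[
Y=\chi(\sigma/\tau)\,(V-bh_k),\qquad\alpha_p(\tau)=e^{\tau/4}\,\Pi Y\in\cH.
\]
These are well defined by Lemma~\ref{Outside}(c), since $2\tau\leq\delta e^{\gamma\tau}$. If $k$ is even, then $Y$ is even because Ricci flow preserves isometries.

\begin{lemma}\label{Modes}
The following hold for every $p\in\cB$.
\begin{enumerate}
\item[(a)] $\alpha_p(\tau_0)=p+O(e^{-\tau_0/12})$.
\item[(b)] $\frac{\rd}{\rd\tau}\|\alpha_p\|>0$ whenever $\|\alpha_p\|\geq1$.
\item[(c)] If $\|\alpha_p\|<1$ throughout $\cJ_p$, then $\cJ_p=[\tau_0,\infty)$, and $V-bh_k=O(e^{-\tau/4})$ in $C^1([-R,R])$ for each $R$, as $\tau\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (I1) gives $\|Y(\tau_0)-e^{-\tau_0/4}p\|\leq Ce^{-\tau_0/3}$, which implies (a).

By \eqref{V-eq}, $Y_\tau=(\cA+\mu)Y+E$, where $E$ is the sum of $\chi N$ and terms containing derivatives of $\chi$. By Lemma~\ref{Outside}, $|N|\leq Ce^{-\mu\tau}\tau^{2k}\leq Ce^{-\tau/3}$ for $|\sigma|\leq2\tau$. The other terms are bounded by $C\tau^k$ and supported in $\tau\leq|\sigma|\leq2\tau$, where the weight is at most $e^{-\tau^2/4}$. Hence $\|E\|\leq Ce^{-\tau/3}$. The operator $\cA+\mu$ is nonnegative on the range of $\Pi$ and at most $-\frac12$ on its kernel. With $Y^\bot=Y-\Pi Y$, this yields
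\begin{align*}
\tfrac12\tfrac{\rd}{\rd\tau}\|\alpha_p\|^2&\geq\tfrac14\|\alpha_p\|^2-Ce^{-\tau/12}\|\alpha_p\|,\\
\tfrac12\tfrac{\rd}{\rd\tau}\|Y^\bot\|^2&\leq-\tfrac12\|Y^\bot\|^2+Ce^{-\tau/3}\|Y^\bot\|.
\end{align*}
The first inequality gives (b). The second, together with the initial bound, gives $\|Y^\bot\|\leq Ce^{-\tau/3}$.

Now assume that $\|\alpha_p\|<1$ on $\cJ_p$. Then $\|Y\|\leq Ce^{-\tau/4}$. When $\tau-1\geq2R$, the function $Y=V-bh_k$ solves $Y_\tau=(\cA+\mu)Y+N$ on $[-2R,2R]$ during the preceding unit of time. The local $L^\infty$ and $W^{2,1}_q$ estimates for linear parabolic equations \cite{LSU68} bound $Y(\tau)$ in $C^1([-R,R])$ by the suprema of $\|Y\|$ and $|N|$ over that unit of time. If $\tau<\tau_0+1$, one adds the norm of $Y(\tau_0)$ in $C^2([-2R,2R])$, which is $O(e^{-\tau_0/4})$ by (I1). Thus
\[
\|V-bh_k\|_{C^1([-R,R])}\leq C_Re^{-\tau/4}.
\]
Taking $R=P$ and $\tau_0$ large, we see that (T1) holds on $\cJ_p$ with $\frac12$ in place of $1$.

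Suppose that $\cJ_p$ has a finite endpoint, corresponding to a time $t_1<T$. By Lemma~\ref{Curvature}, the curvature is bounded up to $t_1$, so the flow extends smoothly beyond $t_1$. On $\Omega_t$, we have $|\phi|\leq M-1$, and $|\zeta|$ is bounded above and away from zero. So $\ell$ stays in a compact subset of $(0,\infty)$, and $\phi$ is still defined at time $t_1$. Thus (T1) and (T2) hold at $t_1$, and by continuity they hold slightly later. This contradicts the maximality of $\cJ_p$.
\end{proof}

\subsection{Choosing the parameter}
On a closed manifold, Ricci flow depends continuously on its initial metric: if a solution is smooth on $[t_0,t_1]$, then solutions with nearby initial data exist on $[t_0,t_1]$ and stay close to it in $C^\infty$ \cite{BGI20,BGIM23}. The tube is defined by strict inequalities on compact sets. So $\{(p,\tau):\tau\in\cJ_p\}$ is open in $\cB\times[\tau_0,\infty)$, and $\alpha_p(\tau)$ is continuous on this set.

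\begin{lemma}\label{Shooting}
There is $p\in\cB$ such that $\|\alpha_p\|<1$ throughout $\cJ_p$.
\end{lemma}

\begin{proof}
Otherwise, each $p$ has a first time $\tau_p\in\cJ_p$ at which $\|\alpha_p\|\geq1$. We have $\|\alpha_p\|<1$ before that time, and $\|\alpha_p\|>1$ just after it by Lemma~\ref{Modes}(b). So $\tau_p$ is continuous in $p$, and $p\mapsto\alpha_p(\tau_p)$ is a continuous map $\cB\to\cH\setminus\{0\}$. If $\|p\|=2$, then Lemma~\ref{Modes}(a) gives $\tau_p=\tau_0$ and $\|\alpha_p(\tau_p)-p\|<1$. By Brouwer's theorem, such a map has a zero, which is a contradiction.
\end{proof}

\section{Constructing the initial data}\label{Data}

Let $\epsilon=1$ if $k$ is odd and $\epsilon=0$ if $k$ is even. For $p\in\cB$, define a polynomial in $x$ by
\[
W(x)=2me^{-\tau_0}+4me^{-k\tau_0/2}\big(bh_k(y)+e^{-\tau_0/4}p(y)\big)-\epsilon x^{k+1},\qquad y=e^{\tau_0/2}x.
\]
As $\tau_0\to\infty$, its coefficients tend to those of $W_\infty=4mbx^k-\epsilon x^{k+1}$, uniformly in $p$. For $|y|\leq3\tau_0$, we have $W=2me^{-\tau_0}(1+o(1))>0$. For $|y|\geq P/2$ and $|x|\leq d$, we have
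\begin{equation}\label{W}
\left|\frac{W-2me^{-\tau_0}}{4mbx^k}-1\right|+\left|\frac{W'}{4mkbx^{k-1}}-1\right|\leq C_0\big(P^{-2}+d+e^{-\tau_0/4}\big).
\end{equation}
Since $W_\infty(d)<0$, the first positive zero $x_+$ of $W$ lies in $(0,d)$, and it is simple by \eqref{W}. The first negative zero $x_-$ is simple as well. Indeed, it equals $-x_+$ if $k$ is even. If $k$ is odd, then $W>0$ on $[-d,0]$, and $x_-$ tends to the simple zero $4mb$ of $W_\infty$.

It follows that
\[
\big\{(x,X)\in[x_-,x_+]\times\R^{n+1}:|X|^2=W(x)\big\}
\]
is a smoothly embedded sphere that depends smoothly on $p$. We let $g_p(t_0)$ be its induced metric,
\[
g_p(t_0)=\Big(1+\frac{(W')^2}{4W}\Big)\rd x^2+W\gcan.
\]

To control $S$, we use pseudolocality in the following form \cite[\S10.3]{Per02}, \cite{Lu10}. For each $\nu>0$ there is $\eta=\eta(n,\nu)>0$ with this property. Suppose that a Ricci flow on a closed $(n+1)$-manifold has, at time $t_0$, a ball of radius $r_0$ and volume at least $\nu r_0^{n+1}$ on which $|\Rm|\leq r_0^{-2}$. Then $|\Rm|\leq(\eta r_0)^{-2}$ at the center of that ball, for as long as the flow exists and $t-t_0\leq(\eta r_0)^2$.

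\begin{lemma}\label{DataLemma}
There is $M=M(n)$ such that \textup{(I1)--(I3)} hold whenever $d$ is small, $P$ is large, and then $\tau_0$ is large.
\end{lemma}

\begin{proof}
At time $t_0$, we have
\[
V=bh_k(y)+e^{-\tau_0/4}p(y)-\frac{\epsilon}{4m}e^{-\tau_0/2}y^{k+1},\qquad\frac{\rd\sigma}{\rd y}=\big(1+2mu_y^2\big)^{1/2}.
\]
For $|y|\leq3\tau_0$, both $u_y$ and $u_{yy}$ are $O(\tau_0^ke^{-\mu\tau_0})$. So $\sigma-y=O(e^{-\tau_0/2})$ in $C^2$ on that interval, and (I1) follows.

On $\Omega_{t_0}$, estimate \eqref{W} applies. There $\Kt=4/(4W+(W')^2)>0$ and
\[
z=\frac1{1+\lambda^2}>0,\qquad\text{where}\quad\lambda=\frac{2\psi}{|W'|}.
\]
By \eqref{Bryant}, the ratio of $\psi/\ell=\bry^{-1}\big(1/(1+\lambda^2)\big)$ to $\lambda$ has positive finite limits as $\lambda\to0$ and as $\lambda\to\infty$. Hence $\big|\log(2\ell/|W'|)\big|\leq M_0$ for some $M_0=M_0(n)$. By \eqref{W}, we also have $\big|\log(|W'|/(2\ell_0))\big|\leq\frac12$. So $|\phi|\leq M_0+\frac12$, and (I2) holds with $M=M_0+3$.

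Now let $k$ be odd. As $\tau_0\to\infty$, the part $\{x\leq-d/4\}$ of the hypersurface converges smoothly to the corresponding part of $\{|X|^2=W_\infty(x)\}$, while $T-t_0\to0$. Pseudolocality therefore gives $|\Rm|\leq C$ on $\{x\leq-d/2\}$ for as long as the flow exists and $t<T$. Shi's local estimate then gives $|\nabla\Rm|\leq C(t-t_0)^{-1/2}$ at $x=-d$. By \eqref{RF}, $\psi$ and $\psi_s$ change by $o(1)$ on that orbit. In the limit $\tau_0\to\infty$, the orbit has $0<z<1$ and $\zeta=d^k(4m|b|-d)>0$. So $\phi$ and $\zeta$ also change by $o(1)$ there, which proves (I3).
\end{proof}

\section{Recovering the precise asymptotics}\label{Asymptotics}

Fix $p$ as in Lemma~\ref{Shooting}, and write $g=g_p$. By Lemma~\ref{Modes}(c), this solution exists and stays in the tube on $[t_0,T)$. We verify that it has the properties in the theorem. The assertions about the parity of $k$ follow from the symmetry of the data and from (I3).

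\subsection{The parabolic region}
By Lemma~\ref{Modes}(c), $V-bh_k=O(e^{-\tau/4})$ in $C^1_{\mathrm{loc}}$. The term $N$ in \eqref{V-eq} carries a factor $e^{-\mu\tau}$ and involves no derivatives of $V$ beyond the first. So interior $W^{2,1}_q$ and Schauder estimates give the same bound in every $C^j_{\mathrm{loc}}$. This proves (A1).

The polynomial $h_k'=kh_{k-1}$ has $k-1\geq2$ simple real zeros, which lie in $(-P,P)$ since $P$ is large. So for $t$ near $T$, the function $\psi$ has exactly $k-1$ critical points in $|\sigma|\leq P$, and at least one of them is a neck. It has no critical point in $\Omega_t$. A critical point in $S$ has $\psi^{-2}=\Kt\leq C$. Hence the smallest neck lies in $|\sigma|<P$. Since $(T-t)^{-1}g=\rd\sigma^2+2mu^2\gcan$, part (iii) follows from (A1). As (A1) holds at all times near $T$, the parabolic dilations about the orbit $x=0$ converge to the shrinking cylinder. So the singularity is a neckpinch.

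Next we prove (A3). For $P\leq|\sigma|\leq\delta e^{\gamma\tau}$, Lemma~\ref{Outside}(c) gives $z\leq Ce^{-2\gamma\tau}$. So $\pl_{|\sigma|}|V|^{1/k}$ lies between positive constants, by \eqref{Link}. Hence $|V|$ is comparable to $|\sigma|^k$, and $|V_\sigma|$ to $|\sigma|^{k-1}$. Since $e^{\mu\tau}v=2V/(1+u)$ and $e^{\mu\tau}v_\sigma=V_\sigma/u$, the two-sided bounds follow. The other pointwise bounds follow from \eqref{v-eq} and Lemma~\ref{Outside}(b,c). Integrating them against the weight gives the bound on $\|(\pl_\tau-\cA)\check v\|$, because the cutoff terms are bounded and supported in $|\sigma|\geq e^{\gamma\tau/5}$. Finally, $\|e^{\mu\tau}\check v-bh_k\|\to0$ by (A1) and dominated convergence.

\subsection{The intermediate and outer regions}
Let $R\geq P$. By Lemma~\ref{Modes}(c), estimate \eqref{Interface} holds from some time $t_1$ on. Consider the space-time region
\[
\{t\geq t_1,\ |\sigma|\geq R\}\setminus S.
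\]
There is $\zeta_1>0$ such that $|\zeta|\geq\zeta_1$ on its initial slice and on $\pl S$. Choose $f\geq0$ with $|f'|,|f''|\leq1$, equal to $M+1$ on $[\log\zeta_1,\infty)$ and to $0$ on $(-\infty,\log\zeta_2]$, for some $\zeta_2>0$. Then $\Theta_\pm\leq0$ on the initial slice and on $\pl S$, while $\Theta_\pm\leq AC_0/R$ where $|\sigma|=R$. By Lemmas~\ref{BarrierLemma} and~\ref{Outside}(a), $\Theta_\pm\leq AC_0/R$ throughout the region. Therefore
\[
|\phi|\leq AC_0/R\qquad\text{outside $S$, if }t\geq t_1,\ |\sigma|\geq R,\text{ and }|\zeta|\leq\zeta_2.
\]
Since $R$ is arbitrary and $|\zeta|\leq\psi^2+2m(T-t)$, this is the first assertion of (A2).

The rest of (A2) follows from the identity
\[
\psi/\ell_0=\hat c^{-1/2}e^{\gamma\tau}u\,|1-u^2|^{-1+1/k}.
\]
This ratio tends to infinity if $e^{\gamma\tau}u\to\infty$ and $\psi\to0$; for $u>1$, use $\ell_0\leq C\psi^{2-2/k}$. So \eqref{Bryant} gives \eqref{Intermediate}. If instead $e^{\gamma\tau}u$ is bounded, then $u\to0$, and $|\sigma|\to\infty$ by Lemma~\ref{Outside}(c). This gives \eqref{Tip}.

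\subsection{The tip}
Fix $R$, and put $r=\psi/\ell_*=\hat c^{-1/2}e^{\gamma\tau}u$. For $t$ near $T$, the set $\{r\leq R\}\setminus S$ is a ball about the north pole, together with its mirror image if $k$ is even. On this ball, \eqref{Tip} gives
\[
\ell_*^{-2}g=\frac{\rd r^2}{\bry\big((1+o(1))r\big)}+r^2\gcan,
\]
which converges uniformly to the Bryant soliton. By Lemma~\ref{Curvature}, $|\Rm|\leq C'\ell_*(t)^{-2}$ on $\cS^{n+1}\times[t_0,t]$. Shi's estimates then bound all derivatives of the curvature of $\ell_*^{-2}g$, so the convergence is smooth in normal coordinates at the pole. This proves (ii).

Since $\ell_*^2=o(T-t)$, the scale $\ell_*$ is asymptotically constant on time intervals of order $\ell_*^2$. By Hamilton's compactness theorem, the parabolic dilations at the pole subconverge to a flow, each of whose time slices is a Bryant soliton. So the neckpinch is degenerate.

It remains to prove (i). Let $\kappa$ be the value of $|\Rm|$ at the origin of the Bryant soliton. By Lemma~\ref{Curvature} and (I3), we can fix $R$ so that $\ell_*^2|\Rm|\leq\kappa/2$ outside the polar balls just described, for all $t$ near $T$. On each ball, $\ell_*^4|\Rm|^2$ is a smooth radial function. It converges in $C^2$ to a function that, by Lemma~\ref{BryantLemma}, has a unique nondegenerate maximum $\kappa^2$ at the origin. So for $t$ near $T$, it too attains its maximum at the pole. Hence
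\[
\max_{\cS^{n+1}}|\Rm(\cdot,t)|=\frac{\kappa+o(1)}{\ell_*(t)^2}=\frac{\kappa+o(1)}{m^2k^2(2|b|)^{2/k}}\,(T-t)^{-2+2/k},
\]
which is (i) with $\kappa_n=\kappa/m^2$. In a given dimension, the exponent determines $k$, and the coefficient then determines $b$. This completes the proof of the Main Theorem. \qed

\end{document}
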